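\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\dpw}{\operatorname{dpw}}
\newcommand{\dtw}{\operatorname{dtw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\bi}[1]{\overleftrightarrow{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Obstructions to directed path-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erde showed that large directed path-width is certified by a diblockage, an orientation of all separations of small order. We replace this certificate by explicit minors. Every digraph of large directed path-width contains a large member of one of five families as a butterfly minor. Each family has unbounded directed path-width and none can be omitted. The main step is that a digraph of directed tree-width $<k$ and directed path-width $\geq 17kh$ contains the bidirected binary tree of height $h$ as a semi-strong minor, which is tight up to a constant factor for $h\geq\log k$. We deduce that large directed path-width forces every oriented forest as a butterfly minor, and that every digraph it forces has directed path-width at most one. This answers a question of Erde in the negative.
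\end{abstract}

\section{Introduction}
A \emph{path-decomposition} of a graph $G$ is a sequence $(V_1,\ldots,V_n)$ of vertex sets, its \emph{bags}, in which every vertex occupies a non-empty interval of bags and the intervals of adjacent vertices meet. Its \emph{width} is $\max_i|V_i|-1$, and the least possible width is the \emph{path-width} $\pw(G)$. Bienstock, Robertson, Seymour and Thomas \cite{BRST} described the graphs of large path-width in two ways. The first is an abstract duality with objects called blockages. The second is concrete: if $F$ is a forest and $\pw(G)\geq|V(F)|-1$, then $F$ is a minor of $G$. Hence a class of graphs has bounded path-width precisely when it excludes some binary tree as a minor.

In a \emph{directed path-decomposition} of a digraph $D$ we ask only that, for each edge $(x,y)$, the interval of $x$ does not lie entirely after that of $y$. The least possible width is the \emph{directed path-width} $\dpw(D)$. Erde \cite{E} carried the abstract duality over to this setting. A \emph{diblockage of order $k$} chooses, in a suitably consistent way, a side of every directed separation of order $<k$.

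\begin{theorem}[Erde]\label{t:erde}
The digraphs $D$ with $\dpw(D)\geq k-1$ are exactly those with a diblockage of order at least $k$.
\end{theorem}

The concrete description has been missing. A \emph{butterfly minor} is obtained from a subdigraph by repeatedly contracting an edge which is the only one leaving its tail or the only one entering its head. Erde proved that $\dpw(D)\geq|V(F)|-1$ forces every forest of arborescences $F$ as a butterfly minor. These have directed path-width $0$, so they certify nothing, and he asked for a similar theorem for digraphs of unbounded directed path-width.

Explicit obstructions are known for the path-width of semi-complete digraphs \cite{FS}, and in general digraphs for two neighbouring parameters. One is the directed tree-width $\dtw(D)$ of Johnson, Robertson, Seymour and Thomas \cite{JRST}. The \emph{cylindrical grid of order $h$} consists of $h$ concentric directed cycles of length $2h$, all oriented the same way, and $2h$ radial paths directed alternately outwards and inwards.

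\begin{theorem}[Kawarabayashi and Kreutzer \cite{KK}]\label{t:grid}
There is a function $g$ such that every digraph with $\dtw(D)\geq g(h)$ has the cylindrical grid of order $h$ as a butterfly minor.
\end{theorem}

The other is cycle rank, for which Hatzel, Kwon, Lee and Wiederrecht \cite{HKLW} found three sequences of unavoidable butterfly minors. They list directed path-width among the parameters whose unavoidable structures are unknown. In this paper we determine them.

Let $T_h$ be the complete binary tree of height $h$. For a graph $G$, the \emph{bidirected} graph $\bi{G}$ has a \emph{digon}, a directed cycle of length two, in place of each edge. For a tree $T$ of maximum degree at most three, $T^\triangle$ denotes any digraph obtained from $\bi{T}$ by replacing each vertex of degree three in $T$ with a directed triangle, its three digons being attached to different vertices of the triangle.

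We also need two kinds of \emph{ladder tree}, $\Lambda_h$ and $\Sigma_h$, each with an \emph{input} and an \emph{output} vertex. Both $\Lambda_0$ and $\Sigma_0$ are a single vertex. To form $\Lambda_{h+1}$ or $\Sigma_{h+1}$, take two disjoint copies of $\Lambda_h$ or $\Sigma_h$ respectively, with inputs $a_0,a_1$ and outputs $b_0,b_1$. Add a new input $a$, a new output $b$, and the edges
\begin{align*}
\Lambda_{h+1}:&\quad (a,a_0),\ (a,a_1),\ (b_0,b),\ (b_1,b),\ (b,a);\\
\Sigma_{h+1}:&\quad (a,a_0),\ (b_0,a_1),\ (b_1,b),\ (a,b),\ (b,a).
\end{align*}
So the copies are joined in parallel in the first case and in series in the second. An \emph{obstruction of order $h$} is a digraph of one of the following types:
\begin{itemize}
\item[(i)] the cylindrical grid of order $h$;
\item[(ii)] $\bi{T}$, where $T$ is a subdivision of $T_h$;
\item[(iii)] $T^\triangle$, where $T$ is a subdivision of $T_h$;
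\item[(iv)] $\Lambda_h$;
\item[(v)] $\Sigma_h$.
\end{itemize}

\begin{theorem}\label{t:main}
Every digraph with $\dpw(D)\geq 600h^2g(h)$ has an obstruction of order $h$ as a butterfly minor. Conversely, every digraph with such a butterfly minor has $\dpw(D)\geq h/4-1$.
\end{theorem}

Thus a class of digraphs has bounded directed path-width if and only if, for some $h$, it excludes all obstructions of order $h$. The function $g$ can be taken to be elementary \cite{HKMM}. A polynomial $g$ is claimed in a recent preprint \cite{CILNS}, whose authors note that they have not yet checked all of its details. That would make the bound in Theorem~\ref{t:main} polynomial, but none of our proofs depends on it.

The list cannot be shortened. Moreover, in contrast to directed tree-width and cycle rank, it cannot be replaced by finitely many, or even countably many, sequences of digraphs.

\begin{theorem}\label{t:indep}
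\begin{itemize}
\item[(a)] No obstruction of order at least $6$ is a butterfly minor of an obstruction of a different type.
\item[(b)] If each of the classes $\mathcal C_1,\mathcal C_2,\ldots$ has unbounded directed path-width, then some class closed under butterfly minors has unbounded directed path-width and includes no $\mathcal C_i$.
\end{itemize}
\end{theorem}

Following Chudnovsky and Seymour \cite{CS}, we call $H$ a \emph{semi-strong minor} of $D$ if a subdivision of $H$ can be obtained from a subdigraph of $D$ by contracting strongly connected subdigraphs. Theorem~\ref{t:main} rests on the next result, which does not use Theorem~\ref{t:grid}.

\begin{theorem}\label{t:tree}
If $\dtw(D)<k$ and $\dpw(D)\geq 17kh$, then $\bi{T_h}$ is a semi-strong minor of $D$.
\end{theorem}

This is a directed version of a theorem of Groenland, Joret, Nadara and Walczak \cite{GJNW}, by which a graph of tree-width $<k$ and path-width $\geq kh+2$ contains a subdivision of $T_{h+1}$. Our proof is different. Its key step is that any two vertices can be joined, if at all, by a directed path whose deletion lowers the directed path-width by at most $4k$. For butterfly minors we obtain the following.

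\begin{theorem}\label{t:butterfly}
Let $p,q\geq1$. If $\dtw(D)<k$ and $\dpw(D)\geq 600kpq$, then $D$ has as a butterfly minor an obstruction of order $p$ and type (ii) or (iii), or one of order $q$ and type (iv) or (v).
\end{theorem}

Up to constant factors, Theorem~\ref{t:tree} is best possible for $h\geq\log k$, and the dependence on $p$ and $q$ in Theorem~\ref{t:butterfly} is best possible. Finally, we consider excluding a single digraph.

\begin{theorem}\label{t:forest}
Every digraph with $\dpw(D)\geq 34n\,g(n)$ has every oriented forest on $n$ vertices as a butterfly minor. Conversely, if $H$ is a butterfly minor of all digraphs of sufficiently large directed path-width, then the underlying simple graph of $H$ is a forest and $\dpw(H)\leq1$.
\end{theorem}

So, for $H$ without digons, excluding $H$ bounds the directed path-width exactly when $H$ is an oriented forest, and Erde's question has a negative answer. For arborescences his bound is much better than ours. We do not know whether $\dpw(D)\geq n-1$ suffices for all oriented forests.

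Section~\ref{s:dec} collects our tools. We prove Theorem~\ref{t:tree} in Section~\ref{s:tree}, and Theorems~\ref{t:butterfly} and~\ref{t:main} in Section~\ref{s:but}. Sections~\ref{s:indep} and~\ref{s:forest} treat Theorems~\ref{t:indep} and~\ref{t:forest}. The examples showing sharpness are in the appendix.

\section{Directed path-decompositions and strong sets}\label{s:dec}
Digraphs are finite, and loops and parallel edges created by a contraction are deleted. Paths and cycles in digraphs are directed. For a vertex $v$ of a path $P$ we write $Pv$ and $vP$ for the subpaths ending and starting at $v$. The nodes of $T_h$ are the $0$--$1$ strings of length at most $h$, the children of $\sigma$ being $\sigma0$ and $\sigma1$. We use the standard facts that the complete ternary tree of height $j$ has path-width $j$, and hence $\pw(T_h)\geq\lfloor h/2\rfloor$.

A non-empty set $X\subseteq V(D)$ is \emph{strong} if $D[X]$ is strongly connected. Put $w(X)=\dpw(D[X])+1$, with $w(\emptyset)=0$. We note four simple facts.
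\begin{itemize}
\item[(W1)] $w(X)\leq w(X\cup Y)\leq w(X)+|Y|$.
\item[(W2)] Every non-empty $X$ contains a strong set $H$ with $w(H)=w(X)$.
\item[(W3)] In a directed path-decomposition, the bags meeting a strong set form an interval.
\item[(W4)] Directed path-width does not increase under taking butterfly minors.
\end{itemize}
For (W2), concatenate decompositions of the strong components in a topological order. For (W3), a gap would split the set into an earlier and a later part with no edge from the later to the earlier. For (W4), suppose that $v$ is the only out-neighbour of $u$. Give the contracted vertex the union of the intervals of $u$ and $v$ if these meet, and the interval of $v$ otherwise. The other kind of contraction is symmetric.

Call $D$ \emph{$k$-pierceable} if for every family of pairwise intersecting strong sets there is a set of at most $k$ vertices meeting all its members. This property passes to subdigraphs. It is all that the proofs of Theorems~\ref{t:tree} and~\ref{t:butterfly} use about directed tree-width.

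\begin{lemma}\label{l:pierce}
If $\dtw(D)<k$, then $D$ is $k$-pierceable.
\end{lemma}
\begin{proof}
A \emph{haven of order $k+1$} assigns to each set $Z$ of at most $k$ vertices a strong component $\beta(Z)$ of $D-Z$, with $\beta(Z)\subseteq\beta(Z')$ whenever $Z'\subseteq Z$. By \cite[(3.1)]{JRST}, such a haven forces $\dtw(D)\geq k$. If no $k$ vertices meet all members of a pairwise intersecting family of strong sets, we obtain one by letting $\beta(Z)$ be the component containing the members which avoid $Z$.
\end{proof}

\subsection{Sequences of separations}
A \emph{separation} of $D=(V,E)$ is a pair $(A,B)$ with $A\cup B=V$ and no edge from $B\setminus A$ to $A\setminus B$. Its \emph{order} is $|A\cap B|$. The separations in the next lemma need not be nested. The proof is the monotonicity argument of Bienstock and Seymour \cite{BS}, which Bar\'at \cite{B} adapted to digraphs.

\begin{lemma}\label{l:sweep}
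Let $k\geq1$, and let $(A_0,B_0),\ldots,(A_n,B_n)$ be separations of $D$ of order at most $k$ with $A_0=B_n=\emptyset$. If $w(V\setminus(A_{i-1}\cup B_i))\leq m$ for all $i\in[n]$, then $w(V)\leq m+2k$.
\end{lemma}
\begin{proof}
Let $N(X)$ be the set of vertices outside $X$ with an out-neighbour in $X$. The function $d(X)=|N(X)|$ is submodular, since $|X\cup N(X)|$ is. We have $\dpw(D)\leq c$ if and only if $V$ has an ordering in which each initial segment $X$ has $d(X)\leq c$ (see \cite{YC}). Indeed, an ordering $v_1,v_2,\ldots$ gives the bags $\{v_i\}\cup N(\{v_1,\ldots,v_i\})$, and conversely we may order the vertices by their last bags.

Put $c=m+2k-1$. A \emph{sweep} is a sequence $\emptyset=Y_0,\ldots,Y_r=V$ with $d(Y_j)\leq c$ and $|Y_j\setminus Y_{j-1}|\leq1$ for all $j$. To construct one, let $X_i=V\setminus B_i$, $S_i=A_i\cap B_i$ and $Z_i=V\setminus(A_{i-1}\cup B_i)$. Then $N(X_i)\subseteq S_i$. Starting from $X_{i-1}$, add the vertices of $Z_i$ in an optimal order for $D[Z_i]$. At each step the in-neighbours lie in $S_{i-1}\cup S_i$, apart from at most $m-1$ in $Z_i$. Next add the vertices of $X_i\cap S_{i-1}$ one by one, during which $d\leq 2k-1$. This reaches $X_{i-1}\cup X_i$, from which we pass to $X_i$.

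Among the sweeps of this length choose one minimising $\sum d(Y_j)$, and subject to this $\sum|Y_j|$. Let $1<j<r$. Replacing $Y_j$ by $Y_{j-1}\cup Y_j$ preserves the condition on differences, so $d(Y_{j-1}\cup Y_j)\geq d(Y_j)$. By submodularity $d(Y_{j-1}\cap Y_j)\leq d(Y_{j-1})$. Hence replacing $Y_{j-1}$ by $Y_{j-1}\cap Y_j$ gives a sweep, and minimality yields $Y_{j-1}\subseteq Y_j$. The sweep is therefore increasing, and gives the required ordering.
\end{proof}

\section{Finding a bidirected tree as a semi-strong minor}\label{s:tree}
\subsection{Deleting a path}
\begin{lemma}\label{l:path}
Let $D$ be $k$-pierceable, let $C\subseteq V(D)$, and suppose that $D$ has an $s$--$t$ path. Then it has an $s$--$t$ path $P$ with $w(C\setminus V(P))\geq w(C)-4k$.
\end{lemma}
\begin{proof}
Let $m$ be the maximum of $w(C\setminus V(P))$ over all $s$--$t$ paths $P$. We must show that $w(C)\leq m+4k$. Call a strong set $H\subseteq C$ \emph{heavy} if $w(H)>m$. Every heavy set meets every $s$--$t$ path, and hence every $s$--$t$ walk.

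Fix an $s$--$t$ path $P=v_1\ldots v_n$. For heavy $H$ let $f(H)$ and $\ell(H)$ be the least and the greatest $i$ with $v_i\in H$, and put
\[
f^*(H)=\max\{f(K)\,:\,K\subseteq H\text{ is heavy}\}.
\]
Note that $f(H)\leq f(K)\leq f^*(H)$ for every heavy $K\subseteq H$.

\begin{claim}\label{c:order}
Let $H,H'$ be disjoint heavy sets with $f(H)<f(H')$. Then $f^*(H)<f(H')$. If $H''$ is heavy and disjoint from $H'$, and $f(H')<f(H'')$, then every path from $H$ to $H''$ meets $H'$.
\end{claim}
\begin{proof}[Proof of claim]
First, $\ell(H)<\ell(H')$. Otherwise we could follow $P$ to $v_{f(H)}$, move inside $H$ to $v_{\ell(H)}$, and follow $P$ to $t$, all avoiding $H'$. So $f$ and $\ell$ order any two disjoint heavy sets in the same way. If $K\subseteq H$ is heavy, then $\ell(K)\leq\ell(H)<\ell(H')$, and thus $f(K)<f(H')$.

For the last statement, in $D-H'$ every vertex of $H$ can be reached from $s$. Since $\ell(H')<\ell(H'')$, every vertex of $H''$ can reach $t$ in $D-H'$. As $H'$ meets every $s$--$t$ walk, it meets every path from $H$ to $H''$.
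\end{proof}

By the claim, for each $z\in[n]$ the heavy sets $H$ with $f(H)\leq z\leq f^*(H)$ pairwise intersect. Let $S_z\subseteq C$ be a set of at most $k$ vertices meeting them all. Then
\begin{equation}\label{e:side}
\text{every heavy set $H$ avoiding $S_z$ has $f^*(H)<z$ or $f(H)>z$.}
\end{equation}

Call $j\in\{0,\ldots,n\}$ \emph{thin} if $D[C]$ has a separation $(A,B)$ of order at most $k$ such that every heavy set with $f>j$ meets $A$ and every heavy set with $f\leq j$ meets $B$. The separations $(\emptyset,C)$ and $(C,\emptyset)$ show that $n$ and $0$ are thin. List the thin numbers in decreasing order, with one such separation for each, starting and ending with these two. Let $y>x$ be consecutive in the list, with separations $(A,B)$ and $(A',B')$, and put $Z=C\setminus(A\cup B')$. Every heavy $H\subseteq Z$ satisfies $x<f(H)\leq y$. By Lemma~\ref{l:sweep} it suffices to show that $w(Z)\leq m+2k$.

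\begin{claim}\label{c:back}
Let $z\in[n]$, and let $H,H'\subseteq Z\setminus S_z$ be heavy sets with $f(H)<z<f(H')$. Then $D[C]-S_z$ has no path from $H'$ to $H$.
\end{claim}
\begin{proof}[Proof of claim]
Suppose it has. Let $K_1,\ldots,K_r$ be the heavy strong components of $D[C]-S_z$, in increasing order of $f$. Each heavy set avoiding $S_z$ lies in one of them, say $H\subseteq K_a$ and $H'\subseteq K_b$. By \eqref{e:side} we have $f^*(K_a)<z<f(K_b)$, so $a<b$. In $D[C]-S_z$ the component $K_b$ reaches $K_a$, so $K_a$ does not reach $K_b$. Hence there is $c$ with $a\leq c<b$ such that $K_c$ does not reach $K_{c+1}$.

By Claim~\ref{c:order}, a path from $K_1\cup\dots\cup K_c$ to $K_{c+1}\cup\dots\cup K_r$ would meet $K_c$ and afterwards $K_{c+1}$. So $D[C]-S_z$ has no such path. Let $Y$ be the set of vertices which reach $K_{c+1}\cup\dots\cup K_r$ in $D[C]-S_z$. Then $(Y\cup S_z,C\setminus Y)$ is a separation of $D[C]$ of order at most $k$.

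Put $j=f^*(K_c)$, so that $j<f(K_{c+1})$. A heavy set meeting $S_z$ meets both sides of this separation. Any other heavy set lies in $K_{c+1}\cup\dots\cup K_r\subseteq Y$ if it has $f>j$, and in $K_1\cup\dots\cup K_c\subseteq C\setminus Y$ if it has $f\leq j$. Hence $j$ is thin. But
\[
x<f(H)\leq f^*(K_a)\leq j<f(K_b)\leq f(H')\leq y,
\]
which contradicts the choice of $x$ and $y$.
\end{proof}

For $z\in[n]$ let $X_z$ be the set of vertices which reach, in $D[Z\setminus S_z]$, some heavy set $H\subseteq Z\setminus S_z$ with $f(H)<z$. Then
\[
(A_z,B_z)=\big(X_z\cup(S_z\cap Z),\,Z\setminus X_z\big)
\]
is a separation of $D[Z]$ of order at most $k$. By \eqref{e:side}, every heavy subset of $Z$ with $f\leq z$ meets $A_z$. By \eqref{e:side} and Claim~\ref{c:back}, every heavy subset of $Z$ with $f\geq z$ meets $B_z$.

Put $(A_0,B_0)=(\emptyset,Z)$ and $(A_{n+1},B_{n+1})=(Z,\emptyset)$. For $z\in[n+1]$, a heavy subset $H$ of $Z\setminus(A_{z-1}\cup B_z)$ would satisfy $z-1<f(H)<z$. So there is none, and $w(Z\setminus(A_{z-1}\cup B_z))\leq m$ by (W2). Lemma~\ref{l:sweep} now gives $w(Z)\leq m+2k$.
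\end{proof}

\begin{lemma}\label{l:keep}
Let $D$ be $k$-pierceable, let $H$ be strong, and let $U,C\subseteq H$ with $1\leq|U|\leq j$ and $w(C)>4jk$. Then there is a strong set $H^*\subseteq C$ with $w(H^*)\geq w(C)-4jk$ such that $U$ lies in a single strong component of $D[H\setminus H^*]$.
\end{lemma}
\begin{proof}
Order $U$ cyclically. Apply Lemma~\ref{l:path} in $D[H]$ to each consecutive pair in turn, each time deleting the path found from $C$. The paths form a closed walk through $U$. Apply (W2) to what remains of $C$.
\end{proof}

\subsection{Growing the tree}
For a tree $T$, a \emph{$T$-model} in $D$ consists of disjoint strong sets $K_t$, $t\in V(T)$, and a path from $K_t$ to $K_u$ for each ordered pair of adjacent nodes $t,u$. The interiors of these paths must avoid each other and all the sets $K_t$. Such a model exists exactly when $\bi{T}$ is a semi-strong minor of $D$.

\begin{proof}[Proof of Theorem~\ref{t:tree}]
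By Lemma~\ref{l:pierce}, $D$ is $k$-pierceable. We prove the following by induction on $h$: if $H$ is strong, $w(H)>17kh$ and $a,b\in H$, then $D[H]$ has a $T_h$-model whose root set contains $a$ and $b$. The theorem then follows by (W2). For $h=0$ take $H$ itself.

Let $h\geq1$ and $\omega=w(H)$. There are disjoint strong sets $C_0,C_1\subseteq H$ with $w(C_i)\geq\omega-k$. Otherwise some set $S$ of at most $k$ vertices would meet all strong subsets of $H$ with $w\geq\omega-k$, whereas $H\setminus S$ contains one by (W1) and (W2).

Pick $c\in C_1$. Lemma~\ref{l:keep} gives a strong set $H_0\subseteq C_0$ with $w(H_0)\geq\omega-13k$ such that $a,b,c$ lie in one strong component $H'$ of $D[H\setminus H_0]$. Note that $C_1\subseteq H'$. In $D[H]$ take a path from $H'$ to $H_0$ and a path from $H_0$ to $H'$, with interiors outside $H'\cup H_0$. These interiors are disjoint, since a common vertex would belong to $H'$. Let $x,y$ be the ends of the two paths in $H'$.

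Applying Lemma~\ref{l:keep} to $H'$ gives a strong set $H_1\subseteq C_1$ with $w(H_1)\geq\omega-17k$ such that $a,b,x,y$ lie in one strong component $K$ of $D[H'\setminus H_1]$. As before, $D[H']$ has a path from $K$ to $H_1$ and a path from $H_1$ to $K$ whose interiors avoid $K\cup H_1$ and each other.

By induction each $D[H_i]$ has a $T_{h-1}$-model whose root set contains the ends in $H_i$ of the two paths joining it to $K$. Together with $K$ and the four paths, these form the required model.
\end{proof}

\begin{lemma}\label{l:lower}
If $D$ has a $T$-model, then $\dpw(D)\geq\pw(T)$.
\end{lemma}
\begin{proof}
By (W4) we may assume that the paths of the model are single edges. By (W3) the bags meeting $K_t$ form an interval. The intervals of adjacent nodes meet, since there are edges in both directions. A bag $V_i$ meets at most $|V_i|$ of the sets $K_t$, so these intervals define a path-decomposition of $T$ of no larger width.
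\end{proof}

\section{Finding an obstruction as a butterfly minor}\label{s:but}
We begin with two lemmas. An \emph{embedding} of $T_h$ in $T_n$ is a map $\varphi$ such that, for each internal node $\sigma$ and $i\in\{0,1\}$, the node $\varphi(\sigma i)$ lies in the subtree rooted at the child $\varphi(\sigma)i$ of $\varphi(\sigma)$.

\begin{lemma}\label{l:ramsey}
Colour the internal nodes of $T_{m+n}$ red and blue. Then there is an embedding of $T_m$ sending all internal nodes to red nodes, or one of $T_n$ sending all internal nodes to blue nodes.
\end{lemma}
\begin{proof}
This is trivial if $m=0$ or $n=0$. Otherwise we may assume by symmetry that the root is red, and apply induction with $m-1$ and $n$ to its two subtrees.
\end{proof}

Given $Z\subseteq V(G)$, a \emph{$Z$-reduction} of $G$ is a sequence of steps, each of which deletes an edge or contracts a vertex outside $Z$ into its only in-neighbour or its only out-neighbour. These steps remain butterfly operations if $G$ is attached to other digraphs along $Z$. The outcomes below are small cases of the shapes in Reich's directed star-comb lemma \cite{R}. They also resemble the subdivided trees and their line graphs in Hickingbotham's work on induced subgraphs and path-width \cite{H}.

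\begin{lemma}\label{l:three}
Let $G$ be strongly connected and let $Z$ be a set of two or three of its vertices. Some $Z$-reduction turns $G$ into one of the following:
\begin{itemize}
\item a bidirected tree all of whose leaves lie in $Z$;
\item if $|Z|=3$, a directed triangle with three disjoint, possibly trivial, bidirected paths joining its vertices to those of $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Reduce $G$ for as long as it stays strongly connected, and let the result $G'$ have $n$ vertices and $e$ edges. Each vertex outside $Z$ has in-degree and out-degree at least two, so $e\geq2n-|Z|$. Take an ear decomposition starting from any cycle, of length $c$ say. As no edge can be deleted, each ear has $j\geq1$ new vertices and $j+1\leq2j$ edges. Hence
\begin{equation}\label{e:ear}
e\leq 2n-c,
\end{equation}
and so $c\leq|Z|$. If all cycles are digons, then $G'$ is a bidirected tree, and its leaves lie in $Z$.

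Otherwise $|Z|=3$, there is a triangle $C$, and $e=2n-3$. So all in-degrees and out-degrees equal one on $Z$ and two elsewhere. In $G'-E(C)$ each in-degree equals the corresponding out-degree, so its weak components are strongly connected. No component contains two vertices of $C$, since the edge of $C$ between them could then be deleted. Thus there are exactly three components.

If these have $n_i$ vertices and $e_i$ edges, then $\sum e_i=\sum(2n_i-2)$. Each non-trivial component satisfies \eqref{e:ear}, so all its cycles are digons, and it is a bidirected tree. By the degree conditions, each component is a bidirected path from $C$ to a vertex of $Z$.
\end{proof}

\subsection{Pinched nodes}
Suppose that $D$ has a $T_N$-model. Delete everything outside the model and contract its paths to single edges. Now $D$ consists of the strongly connected digraphs $D[K_t]$ together with, for each node $u$ with parent $t$, an edge $(x_u,a_u)$ from $K_t$ to $K_u$ and an edge $(b_u,y_u)$ from $K_u$ to $K_t$. For the root $t$ choose $a_t,b_t\in K_t$ arbitrarily. Let $V_t$ be the union of the sets $K_u$ over the subtree rooted at $t$.

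A node $u$ with parent $t$ is \emph{pinched} if $D[V_t\setminus V_u]$ contains an $a_t$--$x_u$ path and a $y_u$--$b_t$ path with a common vertex. Many pinched nodes will give type (ii) or (iii), and their absence will give a ladder tree. A similar alternative between chains of cycles and ladders occurs in \cite{HKLW}.

\begin{lemma}\label{l:pinch}
If $u$ is pinched and has parent $t$, then by butterfly operations in $D$ we can reduce $D[V_t\setminus V_u]$ to the union of two \emph{upper} paths, from $a_t$ to a vertex $z$ and from $z$ to $b_t$, and two \emph{lower} paths, from $z$ to $x_u$ and from $y_u$ to $z$, such that the upper paths meet the lower paths only in $z$.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be the $a_t$--$x_u$ path and the $y_u$--$b_t$ path from the definition. Let $v$ be the last vertex of $Q$ on $P$, and let $v'$ be the first vertex of $Q$ on $Pv$. Then $v'$ comes no later than $v$ on both paths. Keep only $P\cup Qv'\cup vQ$. Every vertex of $v'Pv$ other than $v$ now has out-degree one, so we can contract $v'Pv$ to a vertex $z$. The upper paths are $Pv'$ and $vQ$, and the lower paths are $vP$ and $Qv'$.
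\end{proof}

\begin{lemma}\label{l:many}
Let $N\geq4p(L+1)+L$. Suppose that every node of depth at most $N-L$ has a pinched proper descendant at distance at most $L$. Then $D$ has an obstruction of order $p$ and type (ii) or (iii) as a butterfly minor.
\end{lemma}
\begin{proof}
Choose pinched nodes $u_\sigma$ for $\sigma\in V(T_{4p})$, with $u_\emptyset$ of depth at most $L$, and with $u_{\sigma i}$ a proper descendant of the child $u_\sigma i$ at distance at most $L$ from it. Let $t_\sigma$ be the parent of $u_\sigma$. The sets $V_{t_\sigma}\setminus V_{u_\sigma}$ are pairwise disjoint. Apply Lemma~\ref{l:pinch} to each, obtaining vertices $z_\sigma$.

For internal $\sigma$ let $G_\sigma$ consist of the lower paths at $z_\sigma$, the digraph $D[V_{u_\sigma}\setminus(V_{t_{\sigma0}}\cup V_{t_{\sigma1}})]$, the upper paths at $z_{\sigma0}$ and $z_{\sigma1}$, and the six edges joining these parts. It is strongly connected. The digraphs $G_\sigma$ and $G_{\sigma i}$ share only $z_{\sigma i}$, and all other pairs are disjoint. Colour $\sigma$ by an outcome of Lemma~\ref{l:three} for $G_\sigma$ and $Z=\{z_\sigma,z_{\sigma0},z_{\sigma1}\}$.

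Lemma~\ref{l:ramsey} gives an embedding of $T_{2p}$ in $T_{4p}$ whose internal nodes all receive the same colour. Restricting it to the strings $i_10i_20\ldots i_j0$ gives an embedding of $T_p$ in which the images of adjacent nodes are at distance at least two. Let $T'$ be the subtree spanned by the image, rooted at its top node $\rho$. Keep only the $G_\sigma$ for which $\sigma$ has a child in $T'$.

If $\sigma$ has two children in $T'$, reduce $G_\sigma$ according to its colour. This yields three bidirected paths joining a central vertex or triangle to $z_\sigma,z_{\sigma0},z_{\sigma1}$. If $\sigma$ has a single child $\sigma i$ in $T'$, use Lemma~\ref{l:three} to reduce $G_\sigma$ to a bidirected path between $z_\sigma$ and $z_{\sigma i}$. Paths of this second kind are non-trivial, so they keep the centres apart from each other and from the vertices $z_\sigma$ at the leaves of $T'$.

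Finally delete the path from the top centre to $z_\rho$, keeping the centre. If this centre is a triangle, one of its vertices now has in-degree and out-degree one, and we contract the triangle to a digon. The result is $\bi{T}$ or $T^\triangle$ for a subdivision $T$ of $T_p$.
\end{proof}

\begin{lemma}\label{l:few}
Suppose that some node of depth at most $N-6q$ has no pinched proper descendant at distance at most $6q$. Then $D$ has $\Lambda_q$ or $\Sigma_q$ as a butterfly minor.
\end{lemma}
\begin{proof}
We work in the copy of $T_{6q}$ rooted at this node. Let $t$ be an internal node of the copy, with children $u_0,u_1$. Take a spanning out-arborescence of $D[K_t]$ rooted at $a_t$ and a spanning in-arborescence rooted at $b_t$. Let $P_i$ be the $a_t$--$x_{u_i}$ path in the first and $Q_i$ the $y_{u_i}$--$b_t$ path in the second. As $u_i$ is not pinched, $P_i$ and $Q_i$ are disjoint. Call $t$ \emph{parallel} if $P_0\cup P_1$ is disjoint from $Q_0\cup Q_1$, and \emph{serial} otherwise.

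Suppose that $t$ is serial. After possibly exchanging the names of the children, $Q_0$ and $P_1$ share a vertex $z$. It lies on neither $P_0$ nor $Q_1$. As the paths lie in arborescences, $zP_1$ avoids $P_0$ and $Q_0z$ avoids $Q_1$. Hence $Q_0z\cup zP_1$ contains a $y_{u_0}$--$x_{u_1}$ path $R$ avoiding $P_0\cup Q_1$. We can extend $R$ through $V_{u_1}$ and along $Q_1$ to a $y_{u_0}$--$b_t$ path, which avoids $P_0$ since $u_0$ is not pinched. So $P_0$, $R$ and $Q_1$ are pairwise disjoint.

By Lemma~\ref{l:ramsey} there is an embedding $\varphi$ of $T_{3q}$ whose internal nodes are all sent to parallel nodes or all to serial nodes. For a node $\sigma=i_1\ldots i_j$ of $T_q$ put $\hat\sigma=00i_100i_2\ldots00i_j$ and $r_\sigma=\varphi(\hat\sigma)$. For $j<q$ put also $s_\sigma=\varphi(\hat\sigma0)$ and $t_\sigma=\varphi(\hat\sigma00)$. Let $T'$ be the subtree spanned by the nodes $r_\sigma$. Its nodes with two children are exactly the $t_\sigma$. Keep the two edges of $D$ corresponding to each edge of $T'$, and keep the following inside the sets $K_t$ with $t\in V(T')$.
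\begin{itemize}
\item At $t_\sigma$ keep $P_0\cup P_1\cup Q_0\cup Q_1$ in the parallel case, and $P_0\cup R\cup Q_1$ in the serial case.
\item At a node with just one child $u_i$ in $T'$ keep the disjoint paths $P=P_i$ and $Q=Q_i$.
\item At $r_\sigma$, for internal $\sigma$, keep in addition a path from $Q$ to $P$ with only its ends on $P\cup Q$. Call its first vertex $\beta_\sigma$ and its last vertex $\alpha_\sigma$.
\item At $s_\sigma$, in the serial case only, keep in addition a path from $P$ to $Q$ with only its ends on $P\cup Q$.
\item At a leaf $t=r_\sigma$ keep an $a_t$--$b_t$ path, and let $\alpha_\sigma=\beta_\sigma$ be one of its vertices.
\end{itemize}
At $r_\emptyset$ discard the part of $P$ before $\alpha_\emptyset$ and the part of $Q$ after $\beta_\emptyset$.

In the parallel case what remains consists, for each internal $\sigma$, of a $\beta_\sigma$--$\alpha_\sigma$ path, an out-arborescence with root $\alpha_\sigma$ and leaves $\alpha_{\sigma0},\alpha_{\sigma1}$, and an in-arborescence with root $\beta_\sigma$ and leaves $\beta_{\sigma0},\beta_{\sigma1}$. These pieces meet only in the named vertices. Contracting the other vertices of each arborescence into its root leaves a subdivision of $\Lambda_q$.

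In the serial case, up to exchanging $\sigma0$ and $\sigma1$, we have for each internal $\sigma$ four paths
\[
\beta_\sigma\to\alpha_\sigma,\qquad\alpha_\sigma\to\alpha_{\sigma0},\qquad\beta_{\sigma0}\to\alpha_{\sigma1},\qquad\beta_{\sigma1}\to\beta_\sigma,
\]
and a fifth from an interior vertex $v$ of the second to an interior vertex $v'$ of the fourth. There are no other intersections. The vertices of the second path after $\alpha_\sigma$, up to and including $v$, have in-degree one, and we contract them into $\alpha_\sigma$. Symmetrically we contract the fourth path from $v'$ onwards into $\beta_\sigma$. This leaves a subdivision of $\Sigma_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:butterfly}]
Put $L=6q$ and $N=34pq\geq4p(L+1)+L$. Since $600kpq\geq17kN$, Theorem~\ref{t:tree} gives a $T_N$-model. Now either Lemma~\ref{l:many} or Lemma~\ref{l:few} applies.
\end{proof}

\subsection{Proof of the main theorem}
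The copies of smaller ladder trees inside $\Lambda_h$ or $\Sigma_h$ are naturally indexed by the nodes $t$ of $T_h$. From now on $W_t$ denotes the vertex set of the copy at $t$, and $a_t$ and $b_t$ denote its input and output.

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $D$ does not have the cylindrical grid of order $h$ as a butterfly minor, then $\dtw(D)<g(h)$, and we apply Theorem~\ref{t:butterfly} with $p=q=h$.

For the converse, by (W4) it is enough to consider the obstructions themselves. Those of types (ii) and (iii) have a $T_h$-model. The ladder trees have a $T_{\lfloor h/2\rfloor}$-model, constructed recursively from the root. If $t$ has depth at least $h-1$, let $K_t=W_t$. Otherwise let $K_t$ consist of $a_t,b_t,a_{t0},b_{t0},a_{t1},b_{t1}$, together with $W_{t01}\cup W_{t11}$ in the case of $\Lambda_h$, and take $t00$ and $t10$ as the children of $t$ in the model. In $\Sigma_h$ the path from $K_{ti0}$ back to $K_t$ runs through $W_{ti1}$. All the other paths are single edges. By Lemma~\ref{l:lower}, types (ii)--(v) have directed path-width at least $\lfloor h/4\rfloor$.

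In the cylindrical grid, take one of the $h$ concentric cycles and one of the $h$ triples of consecutive radial paths directed outwards, inwards, outwards. Their union contains a strong set which includes the cycle and the inward path. These strong sets pairwise intersect, so by (W3) some bag meets them all. A set of fewer than $h/2$ vertices misses some cycle and some triple, so this bag has at least $h/2$ vertices.
\end{proof}

\section{Independence of the obstructions}\label{s:indep}
\begin{lemma}\label{l:lift}
If $H$ is a butterfly minor of $D$, then there is an injection from the cycles of $H$ to those of $D$ which does not decrease lengths and preserves the following properties:
\begin{itemize}
\item some given cycles have a common vertex;
\item two cycles are disjoint;
\item two cycles intersect in a (possibly trivial) path;
\item two cycles are joined by a path avoiding a third.
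\end{itemize}
\end{lemma}
\begin{proof}
By symmetry it suffices to consider contracting $u$ into its only out-neighbour $v$. For each edge of $H$ fix an edge of $D$ from which it arises. Lift paths and cycles edge by edge, inserting $(u,v)$ after any edge entering $u$. A lift has the same vertices as before, except that it may gain $u$ if it contains $v$, and then it uses the edge $(u,v)$. All the statements follow.
\end{proof}

A \emph{chain} is a sequence of cycles in which consecutive cycles intersect in a path and all other pairs are disjoint.

\begin{lemma}\label{l:chain}
No ladder tree contains a chain of five cycles. In $\Lambda_h$ no cycle intersects each of three disjoint cycles in a path.
\end{lemma}
\begin{proof}
The \emph{top} of a cycle $C$ is the deepest node $t$ with $V(C)\subseteq W_t$. Then $C$ uses the edge $(b_t,a_t)$. The set $W_s$ can be entered only at $a_s$ and left only at $b_s$. So if $C$ meets $W_s$ without being contained in it, then $C$ contains $a_s$ and $b_s$ but not the edge $(b_s,a_s)$.

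Suppose that $C$ and $C'$ intersect in a path and have different tops. These tops are comparable, say the top $s$ of $C'$ is the deeper one. Then $C\cap C'$ is a subpath of $C'-(b_s,a_s)$ containing both its ends, so $V(C')\subseteq V(C)$.

In a chain $C_1,\ldots,C_5$ none of $C_2,C_3,C_4$ has its vertex set contained in that of a neighbour. So these three have the same top, and $C_2$ meets $C_4$, a contradiction.

In $\Lambda_h$ every cycle contains exactly one \emph{leaf}, that is, a vertex $a_t=b_t$ with $t$ of depth $h$. If $C$ intersects each of three disjoint cycles in a path, then none of them contains $V(C)$. So each has the same top as $C$ or contains the leaf of $C$. Each alternative holds for at most one of the three, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:indep}]
(a) Each property below passes to butterfly minors, either by Lemma~\ref{l:lift} or because the underlying graph of a butterfly minor is a minor of the underlying graph. When we say that a type fails a property, we mean its members of order at least $6$.
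\begin{itemize}
\item In type (i) every cycle winds around the centre, so among three disjoint cycles one meets every path between the other two. The other types have a $T_3$-model, and fail this for cycles chosen in three of its subtrees rooted at depth two.
\item In types (ii)--(v) the underlying graph has tree-width at most two. Type (i) fails this.
\item In type (ii) all cycles are digons. Types (iii)--(v) fail this.
\item In type (iii) no vertex lies on three cycles. Types (ii), (iv) and (v) fail this.
\item Types (iv) and (v) have no chain of five cycles. Types (ii) and (iii) fail this.
\item In type (iv) no cycle intersects each of three disjoint cycles in a path. Type (v) fails this, as its Hamilton cycle and three copies of $\Sigma_1$ show.
\item In type (v) the underlying graph is outerplanar. Type (iv) fails this, since the underlying graph of $\Lambda_2$ contains a subdivision of $K_{2,3}$.
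\end{itemize}
This covers all ordered pairs of types.

(b) Choose trees $U_i$ and digraphs $G_i\in\mathcal C_i$ alternately. Let $U_i$ be obtained from $T_i$ by subdividing each edge more than $|V(G_j)|$ times, for all $j<i$. Then choose $G_i$ with $\dpw(G_i)\geq3$ and with more vertices than each of $U_1,\ldots,U_i$. The class of all butterfly minors of the digraphs $\bi{U_n}$ has unbounded directed path-width. We show that it contains no $G_i$.

If $G_i$ is a butterfly minor of $\bi{U_n}$, then $n>i$. By Lemma~\ref{l:lift} each strong component of $G_i$ is a bidirected tree. Two vertices of degree at least three in such a tree would lift to two vertices of degree three in $U_n$ at distance less than $|V(G_i)|$, which is impossible. So each of these trees is a path or a subdivided star, and $\dpw(G_i)\leq2$ by (W2). This is a contradiction.
\end{proof}

\section{Excluding a single digraph}\label{s:forest}
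\begin{proof}[Proof of Theorem~\ref{t:forest}]
Let $F$ be an oriented forest on $n$ vertices. We may assume that $F$ is an oriented tree and that $n\geq2$. By Theorems~\ref{t:grid} and~\ref{t:tree}, $D$ has the cylindrical grid of order $n$ as a butterfly minor or has a $T_{2n}$-model.

The cylindrical grid contains a subdivision of the $n\times n$ grid with rows directed rightwards and columns directed upwards. In this grid we represent the vertices of $F$ by segments of distinct rows, and the edges by segments of distinct columns running from tail to head, with no other intersections. We require that on no vertex segment an incoming edge is attached to the right of an outgoing one. Each vertex segment can then be butterfly contracted, which gives $F$.

Such a representation is built by adding one leaf at a time. To add an out-neighbour $u$ of $v$, insert a new column just to the right of the segment of $v$ and extend that segment to it. Insert a new row just above that of $v$, and place $u$ where the new row and column cross. To add an in-neighbour, do the same to the left and below. In total we use $n$ rows and $n$ columns.

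Now suppose that $D$ has a $T_{2n}$-model. Replace each vertex of $F$ of degree $d$ by a directed path on $d$ vertices, and attach one of its edges to each of these vertices, the incoming edges first. The resulting oriented tree $F'$ has $F$ as a butterfly minor. It has $2n-2$ vertices and maximum degree at most three, so it is an orientation of a subtree of $T_{2n}$. For each edge of $F'$ keep the path of the model which has the same direction. At each set $K_t$ with $t\in V(F')$, at most one of the kept paths ends or at most one starts. In the first case keep a spanning out-arborescence of $D[K_t]$, rooted at the end of that path if there is one. In the second case keep an in-arborescence in the same way. Contracting these arborescences and the paths gives $F'$.

Conversely, a digraph $H$ as in the statement is a butterfly minor of an obstruction of type (ii) and of one of type (iii). By the former its underlying simple graph is a forest, so its strong components are bidirected trees. By the latter and Lemma~\ref{l:lift}, no vertex of $H$ lies on three cycles. Hence its strong components are bidirected paths, and $\dpw(H)\leq1$.
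\end{proof}

\appendix
\section{Sharpness of the bounds}
For Theorem~\ref{t:tree} we use a blown-up ternary tree, as in \cite{GJNW}. Form $G$ from the complete ternary tree of height $h$ by replacing each node with a clique of size $k$ and joining the cliques of adjacent nodes completely. The directed tree-width of $\bi{G}$ is the tree-width of $G$ \cite[(2.1)]{JRST}, which is less than $2k$. Also $\dpw(\bi{G})=\pw(G)$.

In a path-decomposition of $G$, the bags containing the whole clique of a node form a non-empty interval, and the intervals of adjacent nodes meet. So some bag contains $h+1$ of the cliques, and $\pw(G)\geq k(h+1)-1$. However, $G$ has fewer than $k3^{h+1}$ vertices, so $\bi{G}$ can have a $T_{h'}$-model only for $h'=O(h+\log k)$.

For Theorem~\ref{t:butterfly}, let $q\geq2$ be even and let $G_1=\Lambda_q$. Form $G_{j+1}$ from $\Lambda_q$ by identifying each leaf with the input of its own copy of $G_j$, and give $G_{j+1}$ the input of $\Lambda_q$. The underlying graph of $G_p$ has tree-width two, so these digraphs have bounded directed tree-width. The $T_{q/2}$-models from the proof of Theorem~\ref{t:main} combine to form a $T_{pq/2}$-model in $G_p$. Hence $\dpw(G_p)\geq\lfloor pq/4\rfloor$.

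The blocks of $G_p$ are copies of $\Lambda_q$. The underlying graphs of $\Lambda_{q+1}$ and $\Sigma_{q+1}$ are $2$-connected and have more vertices than $\Lambda_q$, so neither digraph is a butterfly minor of $G_p$. A chain in $G_p$ passes along a path of fewer than $2p$ blocks, and has at most four cycles in each by Lemma~\ref{l:chain}. An obstruction of order $h$ and type (ii) or (iii) contains a chain of $2h$ cycles. By Lemma~\ref{l:lift}, no such obstruction of order $4p$ is a butterfly minor of $G_p$. So the product $pq$ is needed. We do not know whether the full product $kpq$ is needed when $k$ also grows.

\end{document}
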